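# Continuum percolation with short-range interactions: exact expansion of the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the percolation threshold of particles whose interaction range is small compared with their connectivity range. For hard-core hypercubes of aspect ratio $\eta$, in every dimension $D\ge2$, we prove that

$$B_c(\eta)=B_0-\tfrac12B_0^2\,\eta^D+\tfrac D4B_0^2\,\eta^{D+1}+O(\eta^{D+2}),$$

where $B_0$ is the threshold without interaction. Similar formulas hold for spheres and for general pair potentials. It follows that every repulsion of sufficiently short range strictly lowers the critical density, while the critical covered fraction of hypercubes and spheres changes only by $O(\eta^{D+2})$. The proof traps the connection probability between those of two ideal gases, uniformly in the distance. It needs no extrapolation of a series and no assumption on critical exponents.

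## I. INTRODUCTION

In continuum percolation, the particles of a classical fluid carry permeable shells and are bound when their shells overlap. Above a critical density $\rho_c$ they form an infinite cluster. The basic quantitative problem is to find how $\rho_c$ depends on the interaction. A standard test case is the extended hypercube, a hard core of side $a$ inside a shell of side $d$. One sets $\eta=a/d$ and $B=(2d)^D\rho$, and asks for the critical curve $B_c(\eta)$.

The first answers were approximate invariants: the critical covered fraction of Scher and Zallen [1], and the total excluded volume of Balberg *et al.* [2]. Simulations showed that interactions can move the threshold in either direction, and that a small hard core lowers it [3]. Coniglio *et al.* [4] gave a density expansion of the pair connectedness. Drory, Berkowitz, Parisi and Balberg [5] rederived it from a Potts fluid and computed three coefficients for hypercubes. Extrapolating with an assumed exponent $\gamma$, they obtained $B_c(\eta)$ within about 5% of simulations. Later theories use closures of the Ornstein–Zernike equation, tree approximations or nearest-neighbor distributions [6]. None of these approaches bounds its error.

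The rigorous results are of a different kind. For the ideal gas, the Ornstein–Zernike equation and its graphical expansion have been established [7], and the threshold has been expanded as $D\to\infty$ [8]. For interacting particles, percolating and non-percolating regimes have been proved to exist [9]. For hard cores, domination by an ideal gas gives $B_c\ge B_0-B_0^2\eta^D+O(\eta^{2D})$, which leaves even the sign of the shift open. General comparisons with the Poisson process do not decide it either [10].

Here we obtain the first two corrections exactly, in every dimension $D\ge2$. To our knowledge both the coefficients and the proof of the sign are new. We compare derivatives along a path in parameter space, an idea due to Aizenman and Grimmett and used in the continuum in Refs. [11]. The path is built from thinning and superposition, a standard interpolation for Poisson processes [12]. The new ingredient is that the derivatives can be matched with their exact coefficients, because a pair of nearby particles acts as one slightly larger particle.

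We first fix the definitions. A particle at $x$ has the shell $x+K$, where $K$ is a convex body symmetric about the origin. Let $h(n)=\max_{y\in K}y\cdot n$ be its support function. The pair potential $v$ is even and vanishes outside $[-a,a]^D$, and $f=e^{-\beta v}-1$. We assume local stability,

$$\kappa(x|\omega)\equiv\prod_{y\in\omega}[1+f(x-y)]\le M, \tag{1.1}$$

for every $x$ and every configuration $\omega$ of finite energy. Repulsive potentials have $M=1$. A hard core with a square well of fixed depth and fixed relative width has an $M$ independent of $a$.

The potential will enter only through

$$b=\int f,\qquad \epsilon=\int|f|,\qquad m(n)=\frac1{h(n)}\int f(u)\,(u\cdot n)_+\,du . \tag{1.2}$$

Thus $-b/2$ is the second virial coefficient. Let $m_+$ and $m_-$ be the essential supremum and infimum of $m(n)$ over the outer unit normals of $\partial K$, with respect to the surface measure $\sigma$. If they coincide we write $m$ for their value. This happens for a cubic shell with a potential of cubic symmetry, and for a spherical shell with a radial potential.

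Throughout, $C$ and the constants in $O(\cdot)$ depend only on $D$, $K$ and $M$. We take $a\le a_0$, where $a_0$ is small and depends on the same data. Since $D\ge2$,

$$|b|\le\epsilon\le Ca^2,\qquad |m_\pm|\le C\epsilon a . \tag{1.3}$$

The mean cluster size is $S=1+\rho\int g^\dagger$, where $g^\dagger$ is the pair connectedness. Let $\tau(x)$ be the probability that the points $0$ and $x$ lie in the same component of the region covered by the shells. Let $\bar\tau(x)$ be the probability that they lie in the same component or both lie in unbounded components. Without percolation, $\bar\tau=\tau$. We use the following known facts.

**(i)** Let $\rho_0\in(0,\infty)$ be the threshold of the ideal gas with shells $K$. Let $\tau_{\lambda,r}$ be the function $\tau$ of the ideal gas with density $\lambda$ and shells $rK$.

- If $\lambda r^D<\rho_0$, then $\tau_{\lambda,r}$ decays exponentially [13].
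- There is at most one unbounded component [14], so $\bar\tau_{\lambda,r}=\tau_{\lambda,r}$.
- If $\lambda r^D>\rho_0$, then $\inf_x\tau_{\lambda,r}(x)>0$, by uniqueness and the Harris inequality.

**(ii)** For activities $z\le z_1\equiv2\rho_0$ and small $a$, the Gibbs state is unique. On bounded local observables it is the limit of the grand canonical measures in periodic boxes [15].

We define $z_c$ as the infimum of the activities at which this state percolates, and $\rho_c=\rho(z_c)$. We also set $z_0=1/(2M|2K|)$, where $|\cdot|$ applied to a set denotes its volume.

Section II introduces the interpolation. In section III we calculate its derivatives and obtain the comparison with ideal gases. Section IV derives the critical density, and section V applies the result to hypercubes and spheres. Section VI checks it against the low density expansion, and section VII discusses its scope. Two lemmas are proved in the Appendix.

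## II. THINNING AND PIVOTAL REGIONS

Let $\omega$ be the grand canonical configuration at activity $z\in[z_0,z_1]$ in a large periodic box of side $L$. Keep each particle independently with probability $t$, and call the others *hidden*. Add an independent Poisson process of density $\lambda$. The kept and the added particles form the *visible* configuration $X$, and only they carry shells, now of shape $rK$.

We write $Y$ for the whole labeled configuration, and assume

$$\tfrac12\le r\le2,\qquad \bar\rho\equiv tz+\lambda\in[z_0/2,\,2z_1].$$

The original fluid is $(t,\lambda,r)=(1,0,1)$, and $t=0$ is an ideal gas.

The definition of the ensemble gives the Georgii–Nguyen–Zessin identity [15]. For the particles of any one type,

$$\mathbb E\sum_{x}g(x,Y-x)=\int\mathbb E\big[q(x)\,g(x,Y)\big]\,dx. \tag{2.1}$$

The weight $q(x)$ equals $tz\kappa(x|\omega)$ for kept particles, $(1-t)z\kappa(x|\omega)$ for hidden ones, and $\lambda$ for added ones. The visible particles together have the weight

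$$q_{\rm v}(x)=\bar\rho+tz[\kappa(x|\omega)-1].$$

Iterating (2.1) and using (1.1), we have for $g,H\ge0$

$$\mathbb E\sum_{x_1,\dots,x_k\in Y}^{\ne}g(x_1,\dots,x_k)\,H(Y-x_1-\dots-x_k)\le C^k\,\mathbb E H(Y)\int g . \tag{2.2}$$

Both relations also hold in infinite volume.

Next, telescope the product (1.1), once and then twice. Every partial product is at most $M$, so

$$|\kappa(x|\omega)-1|\le M\sum_{y\in\omega}|f(x-y)|, \tag{2.3}$$

$$\Big|\kappa(x|\omega)-1-\sum_{y\in\omega}f(x-y)\Big|\le M\sum_{y,y'\in\omega}^{\ne}|f(x-y)f(x-y')| . \tag{2.4}$$

In particular, the density of the fluid is

$$\rho=z\,\mathbb E\kappa(0|\omega)=z+bz^2+O(\epsilon^2). \tag{2.5}$$

Fix a cube $Q=[-R,R]^D\supset10K$, and write $Q_x=x+Q$. Choose two test points $o,o'$ with $|o-o'|_\infty>2R$. Form the graph whose vertices are the visible particles and the test points. Two particles are adjacent if their difference lies in $2rK$. A particle and a test point are adjacent if their difference lies in $rK$.

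Let $F(X)$ be the indicator that $o$ and $o'$ are connected, and let $D_xF(X)=F(X+x)-F(X)\ge0$. Define

$$\Phi(t,\lambda,r)=\mathbb EF(X),\qquad J=\frac{\partial\Phi}{\partial\lambda}=\int\mathbb E\,D_xF(X)\,dx . \tag{2.6}$$

The last equality is the usual differentiation formula for a Poisson process [12].

The quantity $J$ can be very large near the transition, so all errors must be measured relative to it. Let $\mathcal P_x$ be the event that $Q_x$ is *pivotal*. This means that $F=0$ when all particles in $Q_x$ are removed, and $F=1$ when a shell is placed at every point of $Q_x$. It has two properties which we use repeatedly.

- $\mathcal P_x$ does not depend on the particles in $Q_x$.
- Adding or removing particles in $Q_x$, or inserting or deleting edges with both ends in $Q_x$, leaves $F$ between these two extreme values. Such changes can therefore affect $F$ only on $\mathcal P_x$.

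By the first property, (2.2) and (2.3),

$$\mathbb E\big[|\kappa(y|\omega)-1|\,\mathbf 1_{\mathcal P_x}\big]\le C\epsilon\,\mathbb P(\mathcal P_x)\qquad\text{if } y+[-a,a]^D\subset Q_x . \tag{2.7}$$

We need two lemmas, whose proofs are given in the Appendix.

**Lemma 1.** *Uniformly in $L$, $o$ and $o'$,*

$$\sup_x\mathbb P(\mathcal P_x)\le CJ,\qquad\int\mathbb P(\mathcal P_x)\,dx\le CJ .$$

**Lemma 2.** *Let $s\in[\frac12,4]$. Let $T$ be a function on $5K$ whose absolute value and Lipschitz constant are at most $H$. For small $u$ and $\delta$,*

$$\int_{(sK+u)\setminus sK}T=\int_{\partial(sK)}(u\cdot n)_+\,T\,d\sigma+O(H|u|^2), \tag{2.8}$$

$$\int_{(s+\delta)K}T-\int_{sK}T=\delta\int_{\partial(sK)}h(n)\,T\,d\sigma+O(H\delta^2). \tag{2.9}$$

## III. COMPARISON WITH THE IDEAL GAS

We begin with the effect of a single bond. In the graph of $X+y+y'$, let $\Delta(y,y')$ be the value of $F$ with the edge $yy'$ inserted, minus its value with that edge deleted. For a test point $p$, define $\Delta(y,p)$ in the same way in the graph of $X+y$. For $w\in5K$, set

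$$T(w)=\int\mathbb E\,\Delta(y,y+w)\,dy,\qquad T_0(w)=\sum_{p=o,o'}\mathbb E\,\Delta(p-w,p). \tag{3.1}$$

By Lemma 1, both functions lie between $0$ and $CJ$.

Their Lipschitz constants are also at most $CJ$. Indeed, move the particle $y+w$ to $y+w'$. The value of $\Delta$ can change only if $\mathcal P_y$ occurs and the moved particle gains or loses a neighbor other than $y$. There are two cases.

- The neighbor is a particle. It must then lie in a subset of $Q_y$ of volume $O(|w-w'|)$. By (2.2), the contribution is at most $C|w-w'|\int\mathbb P(\mathcal P_y)\,dy$.
- The neighbor is a test point. Then $y$ itself is confined to a set of volume $O(|w-w'|)$, and the contribution is at most $C|w-w'|\sup_y\mathbb P(\mathcal P_y)$.

Lemma 1 bounds both contributions. For $T_0$ we use $\mathcal P_p$ instead, and only the first case occurs because the other test point is too far away.

Define a positive measure $\nu$ on unit vectors by

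$$\int\psi\,d\nu=\bar\rho\int_{\partial(2rK)}\psi(n)\,T\,d\sigma+\int_{\partial(rK)}\psi(n)\,T_0\,d\sigma . \tag{3.2}$$

Its mass is at most $CJ$, and $m_-\le m(n)\le m_+$ for $\nu$-almost every $n$. We cannot calculate $\nu$, but it will cancel. The reason is that it governs both the growth of the shells and the effect of a close companion.

**Lemma 3.** *(a) As $\delta\to0$ with either sign,*

$$\Phi(t,\lambda,r+\delta)-\Phi(t,\lambda,r)=\delta\Big[\bar\rho\int h\,d\nu+O(\epsilon J)\Big]+O_L(\delta^2), \tag{3.3}$$

*where only the last constant may depend on $L$.*

*(b) For $u\in[-a,a]^D$,*

$$I(u)\equiv\int\mathbb E\,D_{y+u}F(X+y)\,dy=\int(u\cdot n)_+\,d\nu+O(a^2J). \tag{3.4}$$

*(c) The derivative with respect to the thinning is*

$$\frac{\partial\Phi}{\partial t}=\big[z+(1-t)bz^2\big]J+tz^2\int m\,h\,d\nu+O(\epsilon a^2J). \tag{3.5}$$

*Proof.* (a) Let $N$ be the number of edges that change when $r$ becomes $r+\delta$. The change of $F$ differs from the sum of the effects of the single edges by at most $N(N-1)$. No particle is near both test points, so (2.2) gives $\mathbb E N(N-1)=O_L(\delta^2)$.

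We evaluate the single-edge terms with (2.1). The ends $y,y'$ of a changing edge between particles are too far apart to interact, so their weight is $q_{\rm v}(y)q_{\rm v}(y')$. By (2.7) and Lemma 1, replacing each $q_{\rm v}$ by $\bar\rho$ costs $O(|\delta|\epsilon J)$ in total. What remains is

$$\frac{\bar\rho^2}2\Big(\int_{2(r+\delta)K}T-\int_{2rK}T\Big)+\bar\rho\Big(\int_{(r+\delta)K}T_0-\int_{rK}T_0\Big).$$

Equation (2.9) now gives (3.3). The factor $\frac12$ for unordered pairs cancels against the increment $2\delta$.

(b) The particles $y$ and $y+u$ are adjacent. Adding $y+u$ to $X+y$ is therefore equivalent to joining $y$ to the particles in $y+W_1$ and to the test points in $y+W_0$, where

$$W_1=(2rK+u)\setminus2rK,\qquad W_0=(rK+u)\setminus rK .$$

Both sets have volume $O(a)$.

Let $N_y$ be the number of these new neighbors. The effect of all the new edges differs from the sum of their single effects by at most $N_y(N_y-1)\mathbf 1_{\mathcal P_y}$. Two new neighbors are either two particles, or a particle and a test point. Hence, by (2.2) and Lemma 1,

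$$\int\mathbb E\big[N_y(N_y-1)\mathbf 1_{\mathcal P_y}\big]dy\le C|W_1|^2\!\int\mathbb P(\mathcal P_y)\,dy+C|W_1||W_0|\sup_y\mathbb P(\mathcal P_y)\le Ca^2J .$$

By (2.1) and (2.7), the single effects contribute

$$\bar\rho\int_{W_1}T+\int_{W_0}T_0+O(a\epsilon J).$$

Equation (2.8) turns this into (3.4).

(c) Given $\omega$, the particles are kept independently. Differentiating in $t$ and applying (2.1) to $\omega$, we obtain

$$\frac{\partial\Phi}{\partial t}=z\int\mathbb E\big[\kappa(x|\omega)\,D_xF(X)\big]\,dx . \tag{3.6}$$

Expand $\kappa$ by (2.4). Since $D_xF\le\mathbf 1_{\mathcal P_x}$, the remainder contributes $O(\epsilon^2J)$ by (2.2) and Lemma 1.

In the linear term, the particle $y$ is either kept or hidden. Thus (2.1) gives

$$\mathbb E\sum_{y\in\omega}f(x-y)D_xF(X)=z\int f(x-y)\,\mathbb E\Big[\kappa(y|\omega)\big\{tD_xF(X+y)+(1-t)D_xF(X)\big\}\Big]dy .$$

By (2.7), replacing $\kappa(y|\omega)$ by $1$ costs $O(\epsilon^2)\mathbb P(\mathcal P_x)$. Integration over $x$ yields

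$$\frac{\partial\Phi}{\partial t}=zJ+(1-t)bz^2J+tz^2\int f(u)I(u)\,du+O(\epsilon^2J).$$

Substituting (3.4), and using (1.2) and (1.3), we find (3.5). ∎

The first term of (3.5) can be canceled by changing $\lambda$, and the second by changing $r$. This leads to the central result.

**Theorem 1.** *There is a constant $A$, depending only on $D$, $K$ and $M$, with the following property. For $a\le a_0$ and $z\in[z_0,z_1]$, let*

$$\lambda_\pm=z+\tfrac12bz^2\pm A\epsilon a^2,\qquad r_\pm=1+\tfrac12m_\pm z . \tag{3.7}$$

*Then for all $|x|_\infty>2R$,*

$$\tau_{\lambda_-,r_-}(x)\le\bar\tau(x),\qquad\tau(x)\le\tau_{\lambda_+,r_+}(x). \tag{3.8}$$

*Proof.* For $0\le t\le1$, follow the path

$$\lambda(t)=(1-t)\big(z\pm A\epsilon a^2\big)+\tfrac12(1-t)^2bz^2,\qquad r(t)=1+\tfrac12(1-t^2)\,m_\pm z . \tag{3.9}$$

It joins the ideal gas (3.7) at $t=0$ to the fluid at $t=1$. If $a_0$ is small and $Aa_0^2\le1$, the path stays in the parameter range of section II, and $\bar\rho=z+O(\epsilon)$. The constants in Lemma 3 do not depend on $A$.

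At fixed $L$, the function $\Phi$ and its derivatives (2.6) and (3.6) are jointly continuous. This is because the law of $Y$ is continuous in $(t,\lambda)$ in total variation, and $F$ is almost surely locally constant in $r$. We may therefore add the three variations. By (2.6), (3.3) and (3.5), the upper and lower right derivatives of $\Phi$ along the path both have the form

$$tz^2\int\big[m(n)-m_\pm\big]h(n)\,d\nu\;\mp\;A\epsilon a^2J+O(\epsilon a^2J). \tag{3.10}$$

Choose $A$ larger than the constant in the last term. Then (3.10) is nonpositive for the upper sign and nonnegative for the lower sign. Hence $\Phi$ is monotone along each path, and

$$\Phi(0,\lambda_-,r_-)\le\Phi(1,0,1)\le\Phi(0,\lambda_+,r_+). \tag{3.11}$$

Now take $o=0$, $o'=x$, and let $L\to\infty$. Fix a large cube containing both points. A connection by particles inside this cube implies $F=1$. Conversely, $F=1$ implies either such a connection, or that both test points are connected inside the cube to within distance $R$ of its boundary. These events are local, so fact (ii) applies.

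Letting the cube grow, we find for the fluid and for both ideal gases that

$$\tau(x)\le\liminf_{L\to\infty}\Phi\le\limsup_{L\to\infty}\Phi\le\bar\tau(x).$$

For the ideal gases $\bar\tau=\tau$, and so (3.11) gives (3.8). ∎

## IV. THE CRITICAL DENSITY

Theorem 1 holds at all large distances and on both sides of the transition. It therefore locates the threshold.

**Theorem 2.** *For $a\le a_0$,*

$$\rho_0+\tfrac12\rho_0^2(b-Dm_+)-C\epsilon a^2\le\rho_c\le\rho_0+\tfrac12\rho_0^2(b-Dm_-)+C\epsilon a^2 . \tag{4.1}$$

*The same bounds hold if the threshold is defined by the divergence of $S$. If $m_+=m_-=m$, then*

$$\rho_c=\rho_0+\tfrac12\rho_0^2(b-Dm)+O(\epsilon a^2), \tag{4.2}$$

*and the fraction of space covered by the shells at the threshold is*

$$\phi_c=1-e^{-\rho_0|K|}+O(\epsilon a^2). \tag{4.3}$$

*Proof.* By iteration of (2.1), the density of self-avoiding chains of $k$ bonds is at most $zM(zM|2K|)^k$. Thus $S<\infty$ for $z\le z_0$. The same count for the ideal gas gives $\rho_0\ge1/|2K|\ge2z_0$.

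For $z\in[z_0,z_1]$, Eqs. (3.7) and (1.3) give

$$\lambda_\pm r_\pm^D=z+\tfrac12z^2(b+Dm_\pm)+O(\epsilon a^2). \tag{4.4}$$

Suppose first that $\lambda_-r_-^D>\rho_0$. Then $\bar\tau(x)$ stays bounded away from zero as $|x|\to\infty$. The component of the origin is therefore unbounded with positive probability, and $S=\infty$.

Suppose next that $\lambda_+r_+^D<\rho_0$. Then $\tau$ decays exponentially. Let $n_x$ be the number of centers in $x+K$. If a particle in $K$ and a particle in $x+K$ belong to the same cluster, the points $0$ and $x$ are connected. All moments of $n_x$ are bounded by (2.2), so the Cauchy–Schwarz inequality gives

$$\rho^2\int_K\int_{x+K}g^\dagger(y-y')\,dy'\,dy\le\mathbb E\big[n_0\,n_x\,\mathbf 1\{0\leftrightarrow x\}\big]\le C\tau(x)^{1/2}.$$

Integrating over $x$ shows that $S<\infty$. In particular there is no infinite cluster.

The function $z+\frac12z^2(b+Dm_\pm)$ has derivative $1+O(\epsilon)$. With either definition of the threshold, (4.4) therefore implies

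$$\rho_0-\tfrac12\rho_0^2(b+Dm_+)-C\epsilon a^2\le z_c\le\rho_0-\tfrac12\rho_0^2(b+Dm_-)+C\epsilon a^2 . \tag{4.5}$$

By (2.5), $\rho_c=z_c+b\rho_0^2+O(\epsilon^2)$. This proves (4.1) and (4.2).

To prove (4.3), let $V(t)$ be the probability that $K$ contains no kept particle, so that the covered fraction is $\phi=1-V(1)$. As in (3.6),

$$V'(t)=-z\int_K\mathbb E\big[\kappa(x|\omega)\,\mathbf 1\{\text{no kept particle in }K\}\big]\,dx .$$

This gives $V(t)\ge e^{-zM|K|}$. Now expand $\kappa$ as in Lemma 3(c). An inserted particle $y$ preserves the event unless it is kept and lies in $K$. Hence

$$-\frac{V'(t)}{V(t)}=z\int_K\Big[1+z\int f(x-y)\big(1-t\mathbf 1_K(y)\big)dy\Big]dx+O(\epsilon^2).$$

We use (2.8) with $T=1$, together with $\int_{\partial K}h\,d\sigma=D|K|$. They give

$$\int f(u)\,|K\cap(K+u)|\,du=(b-Dm)|K|+O(\epsilon a^2).$$

Integrating over $t$, we find

$$-\ln(1-\phi)=|K|\big[z+\tfrac12z^2(b+Dm)\big]+O(\epsilon a^2).$$

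At $z=z_c$ the bracket equals $\rho_0+O(\epsilon a^2)$ by (4.5). ∎

For every convex shell, (4.1) gives

$$\rho_c=\rho_0+\tfrac12\rho_0^2\,b+O(\epsilon a). \tag{4.6}$$

A repulsive potential has $b=-\epsilon$. Hence *every repulsive potential with $\epsilon>0$ and sufficiently short range strictly lowers the critical density*. The required range does not depend on the strength or profile of the potential.

More generally, the shift has the sign of $b$ whenever $|b|>C\epsilon a$. A short-range attraction that makes the second virial coefficient sufficiently negative thus raises the threshold. For short ranges, this answers the question posed by Bug *et al.* [3].

## V. APPLICATION TO EXTENDED HYPERCUBES AND SPHERES

For the extended hypercubes of Ref. [5], $K=[-d/2,d/2]^D$ and $f=-1$ on $(-a,a)^D$. The normals are the coordinate directions, on which $h=d/2$. The mean of $(u\cdot n)_+$ over $(-a,a)^D$ is $a/4$. Therefore

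$$b=-\epsilon=-(2a)^D,\qquad m=-(2a)^D\,\frac\eta2 . \tag{5.1}$$

Multiplying (4.2) by $(2d)^D$, we obtain for every $D\ge2$

$$B_c(\eta)=B_0-\frac{B_0^2}2\,\eta^D+\frac{DB_0^2}4\,\eta^{D+1}+O(\eta^{D+2}). \tag{5.2}$$

Now consider spheres with core diameter $a$ and shell diameter $d$. Let $\Omega_D$ be the volume of the unit ball, and let $B=\Omega_Dd^D\rho$. Then

$$b=-\Omega_Da^D,\qquad m=-\frac{2\,\Omega_{D-1}\,a^{D+1}}{(D+1)\,d}.$$

With $B_0$ now the threshold of ideal spheres,

$$B_c(\eta)=B_0-\frac{B_0^2}2\,\eta^D(1-c_D\eta)+O(\eta^{D+2}),\qquad c_D=\frac{2D\,\Omega_{D-1}}{(D+1)\,\Omega_D}. \tag{5.3}$$

In particular, $c_2=8/(3\pi)$ and $c_3=9/8$.

For both shapes, $\phi_c(\eta)=\phi_c(0)+O(\eta^{D+2})$. This decides between the two classical invariants for small cores. Constancy of the total excluded volume [2] fails at order $\eta^D$. Constancy of the covered fraction [1] is exact through order $\eta^{D+1}$.

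## VI. COMPARISON WITH THE LOW DENSITY EXPANSION

The leading correction can be checked against the diagrams of Ref. [5]. This check is not used in the proofs above.

Each coefficient of the series for $S$ is a finite sum of integrals. Those with two or more $f$-bonds are $O(\eta^{2D})$. In those with one $f$-bond, we may let its two ends coincide at a cost $O(\eta^{D+1})$.

Now $\rho S$ is the mean of the sum of squared cluster sizes per unit volume. Let $S^0$ be the mean cluster size of the ideal gas. Inserting one particle into that gas changes the sum by $d(zS^0)/dz$ on average. Inserting a duplicate changes it by a further $2S^0+1$. To first order in $f$, therefore,

$$\rho S=zS^0+\tfrac12bz^2\Big[\frac{d(zS^0)}{dz}+2S^0+1\Big].$$

Eliminating $z$ by (2.5), we have, coefficient by coefficient,

$$S=S^0+\frac{\eta^DB}2\Big[B\frac{dS^0}{dB}-S^0-1\Big]+O(\eta^{D+1}). \tag{6.1}$$

Write $1/S=1-k_1B-k_2B^2-k_3B^3-\cdots$. Ideal hypercubes have $k_1=1$ and $k_2=-(3/4)^D$. Equation (6.1) then predicts that the core changes $k_3$ by

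$$-\eta^D\Big[\tfrac12+\tfrac52\big(\tfrac34\big)^D\Big].$$

In Ref. [5], the terms of $k_3$ of order $\eta^D$ are $5J_3-\frac12K_3-10K_5+\frac52L_4$, where we read the exponent in the table entry for $K_3$ as $D$. After division by $(2d)^{3D}$ they give

$$\eta^D\Big[\big(5-10+\tfrac52\big)\big(\tfrac34\big)^D-\tfrac12\Big],$$

in exact agreement.

The derivative term in (6.1) is the shift $B\to B+\frac12\eta^DB^2$, which reproduces the first correction in (5.2). An identity between coefficients cannot by itself locate a singularity, since its errors grow with the order. Theorem 1 supplies the uniform control that is needed.

## VII. DISCUSSION

We have expressed the first two effects of a short-range interaction on the threshold through the single number $\rho_0$. Both have a simple origin.

Two particles at almost the same position connect no more than one particle does. A repulsion removes such redundant pairs, so that fewer particles suffice to percolate. Accordingly, the effective density in (3.7) is, to this order, the reduced pressure $\beta P=z+\frac12bz^2$.

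At the next order a close pair is slightly larger than a single particle. For cubes and spheres the average enlargement acts as a dilation, and the effect of a dilation on the threshold is fixed by scaling. This is why the unknown measure $\nu$ drops out, and why no information on the critical behavior is needed.

The result is asymptotic in the range of the interaction. We have not optimized the constants, and they depend on $D$. Equation (5.2) proves the initial decrease of $B_c(\eta)$ and gives its exact form. It does not locate the minimum of the curve, nor replace the numerical estimates of Ref. [5] when $\eta$ is of order one. The argument also requires binding by overlap, since with independent random bonds two coincident particles are no longer redundant.

## APPENDIX

*Proof of Lemma 1.* Let $N_x$ be the number of visible particles in $Q_x$. The event $\mathcal P_x$ does not depend on them, so (2.2) gives

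$$\mathbb P(\mathcal P_x,\,N_x=k)\le\frac{(C|Q|)^k}{k!}\,\mathbb P(\mathcal P_x,\,N_x=0).$$

Summing over $k$, we obtain

$$\mathbb P(\mathcal P_x)\le C\,\mathbb P(\mathcal P_x,\,N_x=0). \tag{A1}$$

Tile $Q'_x=x+2Q$ with cubic cells $c_1,\dots,c_n$ of side $\ell$, where $[-\ell,\ell]^D\subset K/2$. The number $n$ depends only on $D$ and $K$. A cell containing a visible particle is entirely covered by the shell of that particle. Let $c_j^\circ$ be the concentric cube of side $\ell/2$, and take $a_0<\ell/4$.

Let $U_j$ be the event that the following three conditions hold:

- $F(X)=0$;
- $F$ becomes $1$ when a shell is added at every point of $Q_x$;
- each of $c_1,\dots,c_j$ contains a visible particle.

Then $U_0\supset\mathcal P_x\cap\{N_x=0\}$. Moreover $U_n$ is empty, because when all cells are occupied the covered region already contains $Q'_x\supset Q_x+rK$.

On $U_{j-1}\setminus U_j$ the cell $c_j$ has no visible particle. If we add a particle $y\in c_j^\circ$, then either $D_yF=1$ or $X+y\in U_j$. With

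$$G_y=\{X+y\in U_j,\ X\cap c_j=\emptyset\},$$

it follows that

$$|c_j^\circ|\;\mathbb P(U_{j-1}\setminus U_j)\le\int_{c_j^\circ}\mathbb E\,D_yF\,dy+\int_{c_j^\circ}\mathbb P(G_y)\,dy . \tag{A2}$$

On $G_y$, only hidden particles can interact with $y$, and their removal does not change $X$. By (2.3) and (2.2),

$$\mathbb E\big[q_{\rm v}(y)\mathbf 1_{G_y}\big]\ge(\bar\rho-C\epsilon)\,\mathbb P(G_y)\ge\tfrac14z_0\,\mathbb P(G_y).$$

By (2.1), the integral of the left side over $c_j^\circ$ is the probability that $U_j$ occurs and $c_j$ contains exactly one visible particle, lying in $c_j^\circ$. This is at most $\mathbb P(U_j)$. Thus (A2) yields

$$\mathbb P(U_{j-1})\le C\,\mathbb P(U_j)+C\int_{c_j}\mathbb E\,D_yF\,dy .$$

Iterating $n$ times and using (A1), we find

$$\mathbb P(\mathcal P_x)\le C\int_{Q'_x}\mathbb E\,D_yF\,dy .$$

The right side is at most $CJ$, and its integral over $x$ is $C|2Q|J$. ∎

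*Proof of Lemma 2.* Label the lines parallel to $u$ by the points $y$ of the projection $P$ of $sK$ on $u^\perp$. The chord length $\chi(y)$ is concave on $P$, and $\chi(0)\ge c>0$ with $c$ depending only on $K$. Hence $\chi\ge\theta c$ on $(1-\theta)P$ for $0\le\theta\le1$. Taking $\theta=|u|/c$ shows that the lines with $\chi<|u|$ have measure $O(|u|)$.

On each line, $(sK+u)\setminus sK$ is an interval of length $\min(\chi,|u|)$. It lies within distance $|u|$ of the point $e(y)$ where the line leaves $sK$. The left side of (2.8) is therefore

$$|u|\int_PT(e(y))\,dy+O(H|u|^2).$$

Projection of the surface measure gives $|u|\,dy=(u\cdot n)_+\,d\sigma$, which proves (2.8).

For (2.9), write $w=sy$ with $y\in\partial K$, so that $dw=s^{D-1}h(n)\,d\sigma(y)\,ds$. Then

$$\frac d{ds}\int_{sK}T=s^{D-1}\int_{\partial K}T(sy)\,h(n)\,d\sigma(y)=\int_{\partial(sK)}T\,h\,d\sigma .$$

The middle expression is Lipschitz in $s$ with constant $CH$, and (2.9) follows. ∎
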